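\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\faff}{f_{\mathrm{aff}}}
\newcommand{\flin}{f_{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\parskip \smallskipamount

\title{On subsets of lattice cubes with few points on every flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05D40, 52C10, 11D88}
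\keywords{no-three-in-line, evasive sets, power sums, $p$-adic forms.}

\begin{abstract}
A subset of $[n]^d$ with no $r$ points in a $k$-dimensional affine subspace has size $O(n^{d-k})$. For $r \le d$, Ghosal, Goenka and Keevash constructed such sets of size $\Omega(n^{d-k-\eps})$ with $\eps = k(d-r+1)/(r-1)$. We show that for fixed $k$ one can take $\eps = O((\log d)^{2k+1}/r)$ once $r$ is at least a constant multiple of $(\log d)^{k-1}$. Thus the upper bound is nearly attained when $r$ is polylogarithmic in $d$, rather than linear. For lines and $r \ge 5$, we obtain $\eps = 1/\lfloor (r-1)/2 \rfloor$ in every dimension. We also treat linear subspaces. The proofs apply the deletion method to the values of a few power sums, which we show by a $2$-adic argument to be boundedly many-to-one on every rational flat.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dudeney's \emph{no-three-in-line} problem~\cite{Dud} asks for the largest subset of the $n \times n$ grid without three collinear points. Its higher dimensional versions are connected to evasive sets, error correcting codes and point-hyperplane incidences (see \cite[Section~10.1]{BMP} and \cite{ST}). We study the following one, due to Brass and Knauer~\cite{BK}. Call a $k$-dimensional affine subspace of $\R^d$ a \emph{$k$-flat}. For $k < d$ and $r \ge k+2$, let $\faff(n,d,k,r)$ be the largest size of a subset of $[n]^d$ with no $r$ points on a $k$-flat. Throughout, $n$ tends to infinity, and implied constants may depend on $d$, $k$ and $r$ unless a subscript says otherwise.

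Slicing the cube into parallel coordinate flats gives $\faff(n,d,k,r) \le (r-1)n^{d-k}$. We therefore write lower bounds in the form $\Omega(n^{d-k-\eps})$, and call $\eps$ the \emph{loss}. Ghosal, Goenka and Keevash~\cite[Theorem~1.1]{GGK} proved that there is no loss for $r \ge d+2$, that at most a logarithmic factor is lost for $r = d+1$, and that one can take
\begin{equation}
\label{eqn:GGK}
    \eps = \frac{k(d-r+1)}{r-1} \qquad \text{for } r \le d.
\end{equation}
This is less than $1$ only when $r > d/2$. We show that for fixed $k$, a small loss is possible with $r$ polylogarithmic in $d$.

\begin{theorem}
\label{thm:affine}
    Let $d,k,r \in \N$ with $2 \le k < d$ and $r \ge k+2$, and put $E = 2^{k+2}\lceil \log_2 d \rceil$. Then $\faff(n,d,k,r) = \Omega(n^{d-k-\eps})$, where
    \begin{equation*}
        \eps = \begin{cases}
            \min\{E^2,\ 4E^{2k+1}/r\}, &\text{ if } r > 2E^{k-1},\\[2pt]
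            C_k \, d \, 2^{-c_k r^{1/(k-1)}}, &\text{ otherwise},
        \end{cases}
    \end{equation*}
    with $C_k = 2^{2k+8}$ and $c_k = 2^{-k-4}$.
\end{theorem}

For lines, the dependence on $d$ disappears altogether.

\begin{theorem}
\label{thm:lines}
    Let $d \ge 2$ and $r \ge 5$. Then $\faff(n,d,1,r) = \Omega\big(n^{d-1-1/\lfloor (r-1)/2 \rfloor}\big)$. In particular, for every $d \ge 2$ there are $\Omega(n^{d-3/2})$ points in $[n]^d$ with no five collinear.
\end{theorem}

Together with the upper bound, these theorems determine the exponent of $\faff$ to within any prescribed error, for all $r$ beyond a polylogarithmic threshold.

\begin{cor}
\label{cor:threshold}
    Let $k < d$ and $0 < \eps \le 1$. Then $\faff(n,d,k,r) = \Omega(n^{d-k-\eps})$ for all $r \ge r_0$, where $r_0 = O(1/\eps)$ with an absolute constant if $k = 1$, and $r_0 = O_k((\log d)^{2k+1}/\eps)$ if $k \ge 2$.
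\end{cor}

Brass and Knauer~\cite{BK} obtained this conclusion for some $r_0$ depending on $d$, $k$ and $\eps$, and their bound was sharpened by Lefmann~\cite{Lef}. The bound \eqref{eqn:GGK} gives $r_0 = 1 + kd/(k+\eps)$. Sudakov and Tomon~\cite{ST} removed the loss for $r > d^k$, using the evasive sets of Dvir and Lovett~\cite{DL} (see also \cite{LNZ}). More recently, Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite{GGGKKP} showed that $\faff(n,d,k,r) = (1-o(1))(r-1)n^{d-k}$ for $r \ge d+2$, extending work of Grebennikov and Kwan~\cite{GK}.

For $k \ge 2$ and $r \le d/2$, all earlier constructions that we know of have loss at least of order $d/r$. If $d$ is large in terms of $k$, then Theorem~\ref{thm:affine} improves on \eqref{eqn:GGK} throughout the range $r_1(k) \le r \le d - 4E^{2k+1}$, where $r_1(k)$ depends only on $k$. It gives nothing new for small $r$, such as $r = k+2$. Some restriction of this kind is necessary, as a loss linear in $d$ is unavoidable for $r \le 2^k$ (see Section~\ref{sec:largek}).

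More is known for $k = 1$. P\'or and Wood~\cite{PW} proved $\faff(n,3,1,3) = \Theta(n^2)$. F\"uhrer and Taranchuk~\cite{FT} constructed hypersurfaces in $\binom{r}{2}$-dimensional affine space over a finite field with fewer than $r$ points on each line, and reduction modulo a prime turns these into sets with no loss for $d \le \binom{r}{2}$. For $d \ge r^2$, however, the best bound we know of in the literature is $\Omega(n^{d-2+2/(d+1)})$, which comes from lattice points in convex position~\cite{BL} and does not improve as $r$ grows. Its loss tends to $1$ with $d$, whereas the loss in Theorem~\ref{thm:lines} is at most $2/(r-2)$.

Brass and Knauer also considered the largest size $\flin(n,d,k,r)$ of a subset of $[n]^d$ with no $r$ points in a $k$-dimensional linear subspace. Balko, Cibulka and Valtr~\cite{BCV} proved $\flin(n,d,k,r) = O(n^{d(d-k)/(d-1)})$. This is attained for $r > d^k$ by~\cite{ST}, and up to a logarithmic factor for $r \ge d$ by \cite[Theorem~1.2]{GGK}. For $r < d$, the latter theorem gives $\Omega(n^{d(r-k)/(r-1)})$, whose exponent falls short of the upper bound by $\frac{d(k-1)(d-r)}{(d-1)(r-1)}$. Here too we can replace the linear dependence on $d$ by a polylogarithmic one.

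\begin{theorem}
\label{thm:linear}
    Let $2 \le k < d$, $E = 2^{k+2}\lceil \log_2 d \rceil$ and $r > 2E^{k-1}$. Then
    \begin{equation*}
        \flin(n,d,k,r) = \Omega\big(n^{d(d-k)/(d-1) - \eps}\big), \qquad \text{where } \eps = 4E^{2k+1}/r.
    \end{equation*}
    If $k = 2$, then the same bound holds for all $r \ge 3$ with $\eps = 2^{18}/r$.
\end{theorem}

We have not been able to remove the loss entirely, or to make $r_0$ in Corollary~\ref{cor:threshold} independent of $d$ for $k \ge 2$. We discuss both questions in Section~\ref{sec:conclusion}.

\subsection{Methods}

The bound \eqref{eqn:GGK} comes from choosing points of the cube independently at random. The loss is large because the number of relevant flats is a power of $n$ with exponent linear in $d$. We instead fix a polynomial map $\Phi$ with few coordinates, choose a random set $B$ of its \emph{values}, and take $\Phi^{-1}(B)$. Then only the images of flats under $\Phi$ matter, and there are far fewer of these. We use the following form of the deletion method (compare \cite{Spe}).

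\begin{lemma}
\label{lem:deletion}
    Let $\Phi \colon P \to Y$ be a map between finite sets, let $\mathcal{H}$ be a hypergraph on $Y$ with edges of size at least two, and let $0 < \rho \le 1$. Suppose that $\sum_{e \in \mathcal{H} :\, y \in e} \rho^{|e|-1} \le 1/2$ for every $y \in Y$. Then some $B \subseteq Y$ contains no edge and satisfies $|\Phi^{-1}(B)| \ge \rho|P|/2$.
\end{lemma}

\begin{proof}
    Select each element of $Y$ independently with probability $\rho$, and let $B$ consist of the selected elements that lie in no fully selected edge. By the union bound, each $y$ belongs to $B$ with probability at least $\rho/2$. So the expected size of $\Phi^{-1}(B)$ is at least $\rho|P|/2$.
\end{proof}

For this to be useful, $r$ points on a flat must give many different values of $\Phi$. For lines we take $\Phi(x) = \|x\|^2$, which is at most two-to-one on each line. Spheres were used in this way by Behrend~\cite{Beh}, and unions of concentric spheres with a carefully chosen set of radii appear in Rankin's construction~\cite{Ran}.

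For $k \ge 2$ we take $\Phi$ to be the list of the first $E$ power sums of the coordinates, and prove that its fibres meet every rational $k$-flat in at most $2E^{k-1}$ points. Varieties with finite intersection with all $k$-flats were introduced for evasive sets by Dvir and Lovett~\cite{DL}, whose equations have degrees as large as $d$. We can use logarithmic degrees because we only consider rational flats, for which there is a $2$-adic obstruction. This obstruction comes from the counterexamples to Artin's conjecture on $p$-adic forms found by Arkhipov and Karatsuba~\cite{AK}, Lewis and Montgomery~\cite{LM} and Brownawell~\cite{Bro}, and extended to other local fields by Alemu~\cite{Ale}. They showed that systems of power sums in exponentially many variables can fail to have a nontrivial $p$-adic zero. Our Lemma~\ref{lem:powersums} is a variant which assumes nothing about the field generated by the variables, and instead bounds the dimension of their span over $\Q$.

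\subsection{Organisation}
Section~\ref{sec:lines} proves Theorem~\ref{thm:lines}, which shows the method in its simplest form. Section~\ref{sec:powersums} studies power sums on rational flats, and Section~\ref{sec:affine} deduces Theorems~\ref{thm:affine} and~\ref{thm:linear}. Section~\ref{sec:conclusion} contains limitations and open problems.

\section{Avoiding collinear tuples}
\label{sec:lines}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
    Let $\Phi(x) = \|x\|^2$, $Y = \Phi([n]^d)$ and $m = \lceil r/2 \rceil \ge 3$. Let $\mathcal{H}$ be the hypergraph on $Y$ whose edges are the sets $\Phi(R)$, where $R$ is a set of $r$ collinear points of $[n]^d$. A line meets a sphere at most twice, so every edge has between $m$ and $r$ elements.

    We claim that each $y \in Y$ lies in $O(n^j)$ edges of size $j$, for $m \le j \le r$. Let $\Phi(R)$ be such an edge, and pick $x \in R$ with $\Phi(x) = y$. The points of $R$ have the form $x + tv$ with $t \in \Z$, where $v$ is a primitive integer vector. We have
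    \begin{equation*}
        \Phi(x+tv) = y + bt + at^2, \qquad \text{where } a = \|v\|^2 \text{ and } b = 2\langle x,v \rangle.
    \end{equation*}
    Writing $N = n\sqrt{d}$, the integers $a$, $b$ and $t$ satisfy
    \begin{equation*}
        1 \le a \le N^2, \qquad |b| \le 2N\sqrt{a}, \qquad |t| \le N/\sqrt{a}.
    \end{equation*}
    Given $y$, the edge is determined by $a$, $b$ and $j-1$ values of $t$. Since $r \ge 5$, the number of edges of size $r$ containing $y$ is therefore
    \begin{equation*}
        O\Big(\sum_{a \le N^2} n\sqrt{a}\,\Big(\frac{n}{\sqrt{a}}\Big)^{r-1}\Big) = O\Big(n^r \sum_{a \ge 1} a^{1-r/2}\Big) = O(n^r).
    \end{equation*}
    If $j < r$, then two distinct points $x+tv$ and $x+t'v$ of $R$ have the same norm, so $b = -a(t+t')$. This leaves $O(n/\sqrt{a})$ choices for $b$. Since $j \ge 3$, the number of edges is $O(n^j \sum_{a \ge 1} a^{-j/2}) = O(n^j)$, which proves the claim.

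    Now put $\rho = cn^{-m/(m-1)}$ with $0 < c < 1$. For $j \ge m$ we have $n^j\rho^{j-1} \le c$, so the hypothesis of Lemma~\ref{lem:deletion} holds if $c$ is a small enough constant. The resulting set $\Phi^{-1}(B) \subseteq [n]^d$ has no $r$ collinear points, and its size is $\Omega(n^{d-1-1/(m-1)})$. Finally, $m - 1 = \lfloor (r-1)/2 \rfloor$.
\end{proof}

\section{Power sums on rational flats}
\label{sec:powersums}

\subsection{A $2$-adic obstruction}

The first $s-1$ power sums of the $s$-th roots of unity all vanish. The next lemma shows that only $O_k(\log s)$ initial power sums can vanish if the numbers involved span a space of dimension at most $k$ over $\Q$.

\begin{lemma}
\label{lem:powersums}
    Let $k, \ell \in \N$ and $s \le 2^\ell$. Suppose that $v_1, \dots, v_s \in \C$ are not all zero and span a $\Q$-vector space of dimension at most $k$. Then $v_1^j + \dots + v_s^j \ne 0$ for some $1 \le j \le 2^{k+2}\ell$.
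\end{lemma}

\begin{proof}
    The finitely generated field $K = \Q(v_1,\dots,v_s)$ embeds in an algebraic closure of $\Q_2$. So it has a valuation $\nu \colon K \to \R \cup \{\infty\}$ extending the $2$-adic valuation of $\Q$, with $\nu(2) = 1$. Dividing all the $v_i$ by one of least valuation, and relabelling, we may assume that $\nu(v_1) = 0$ and $\nu(v_i) \ge 0$ for all $i$. Let $G$ be the additive group generated by the $v_i$. It is free abelian of rank at most $k$, so $[G : 2G] \le 2^k$. We have $\nu \ge 0$ on $G$ and $\nu \ge 1$ on $2G$.

    We first find a gap in the values of $\nu$ on $G$. If $g \in G$ and $\nu(g) < 1$, then $\nu$ is constant on $g + 2G$. Hence $\nu$ takes only finitely many values less than $1$ on $G$, say $0 = t_1 < \dots < t_u$. Put $t_{u+1} = 1$ and $H_i = \{g \in G : \nu(g) \ge t_{i+1}\}$ for $i \in [u]$. These are subgroups with
    \begin{equation*}
        G \supsetneq H_1 \supsetneq \dots \supsetneq H_u \supseteq 2G.
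    \end{equation*}
    Their indices in $G$ are distinct powers of two between $2$ and $2^k$, and so have sum less than $2^{k+1}$. The differences $t_{i+1} - t_i$ have sum $1$. We can therefore choose $i$ such that $H = H_i$, $q = [G:H]$ and $\gamma = t_{i+1} - t_i$ satisfy
    \begin{equation}
    \label{eqn:gap}
        \gamma > q/2^{k+1}.
    \end{equation}
    Note that $v_1 \notin H$, and that $\nu(h) - \nu(g) \ge \gamma$ whenever $h \in H$ and $g \in G \setminus H$. In particular, $\nu$ is constant on each nontrivial coset of $H$.

    Next we approximate the indicator function of $H$ by a polynomial. Let $W$ be a set of representatives of the $q-1$ nontrivial cosets, and put
    \begin{equation*}
        R(z) = \prod_{w \in W} \Big(1 - \frac{z}{w}\Big).
    \end{equation*}
    If $g \in H$, then $\nu(g/w) \ge \gamma$ for all $w \in W$, so $\nu(R(g) - 1) \ge \gamma$. Suppose instead that $g \in w_0 + H$ with $w_0 \in W$. Since $G/H$ has exponent two, translation by $-g$ permutes the cosets other than $H$ and $w_0 + H$. Thus $\sum_{w \ne w_0} \nu(w-g) = \sum_{w \ne w_0} \nu(w)$, and so
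    \begin{equation*}
        \nu(R(g)) = \nu(w_0 - g) - \nu(w_0) \ge \gamma.
    \end{equation*}

    We improve the approximation with a modulus-amplifying polynomial, as in \cite{BT}. Let $M = 2^{k+1}\ell/q$. This is a positive integer, and $M\gamma > \ell$ by \eqref{eqn:gap}. Define
    \begin{equation*}
        A(z) = \sum_{i=0}^{M-1} \binom{2M-1}{i} z^i (1-z)^{2M-1-i}.
    \end{equation*}
    In $\Z[z]$, the polynomial $A$ is divisible by $(1-z)^M$, and by the binomial theorem $1 - A$ is divisible by $z^M$. Hence $F(z) = A(R(z))$ satisfies
    \begin{equation}
    \label{eqn:indicator}
        \nu(F(g)) > \ell \ \text{ for } g \in H, \qquad \nu(F(g) - 1) > \ell \ \text{ for } g \in G \setminus H.
    \end{equation}
    Moreover, $F(0) = A(1) = 0$ and $\deg F \le (2M-1)(q-1) < 2^{k+2}\ell$.

    If all the power sums in the statement vanished, we would have $\sum_i F(v_i) = 0$. By \eqref{eqn:indicator}, the number of indices $i$ with $v_i \notin H$ would then have valuation greater than $\ell$. This is impossible, since that number is an integer between $1$ and $2^\ell$.
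\end{proof}

\subsection{Fibres on flats}

Call a flat \emph{rational} if it is the affine span of points with rational coordinates. Any subset of $[n]^d$ that lies on a $k$-flat also lies on a rational $k$-flat.

\begin{prop}
\label{prop:fibres}
    Let $k, \ell \in \N$ and $E = 2^{k+2}\ell$. Partition $[d]$ into blocks $I_1, \dots, I_b$ of size at most $2^\ell$, and let $\Phi \colon \R^d \to \R^{bE}$ be the map with coordinates
    \begin{equation*}
        p_{j,h}(x) = \sum_{i \in I_h} x_i^j, \qquad j \in [E],\ h \in [b].
    \end{equation*}
    Then $\Phi$ is at most $2E^{k-1}$-to-one on every rational $k$-flat.
\end{prop}

\begin{proof}
    Parametrise the flat by $\psi(t) = a + t_1u_1 + \dots + t_ku_k$, where $a, u_1, \dots, u_k \in \Q^d$ and the $u_i$ are linearly independent. Fix $y \in \R^{bE}$, and let $Z$ be the set of $t \in \C^k$ satisfying the equations
    \begin{equation}
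    \label{eqn:fibre}
        p_{j,h}(\psi(t)) - y_{j,h} = 0, \qquad j \in [E],\ h \in [b].
    \end{equation}

    Suppose that $Z$ is infinite. Being algebraic, it is then unbounded, so it contains a sequence along which $\|t\| \to \infty$ and $t/\|t\|$ converges to some $\tau \ne 0$. Dividing \eqref{eqn:fibre} by $\|t\|^j$ and taking limits, we find that the nonzero vector $v = \tau_1u_1 + \dots + \tau_ku_k$ satisfies $p_{j,h}(v) = 0$ for all $j$ and $h$. All coordinates of $v$ lie in the $\Q$-span of $\tau_1, \dots, \tau_k$. This contradicts Lemma~\ref{lem:powersums}, applied to a block on which $v$ does not vanish. So $Z$ is finite.

    Let $f_1$ be the sum of the polynomials in \eqref{eqn:fibre} with $j = 2$. Its leading form is positive definite, so it has degree two. We now choose linear combinations $f_2, \dots, f_k$ of the polynomials in \eqref{eqn:fibre}, one at a time, so that $\{f_1 = \dots = f_i = 0\}$ has dimension at most $k - i$ for each $i$. This is possible because a component of positive dimension is not contained in $Z$, so a generic combination does not vanish identically on it. Then $f_1, \dots, f_k$ have finitely many common zeros, which include all points of $Z$. B\'ezout's inequality gives $|Z| \le 2E^{k-1}$.
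\end{proof}

A single fibre is already a large set with few points on each flat.

\begin{cor}
\label{cor:fibre}
    Let $k < d$, $\ell \in \N$, $E = 2^{k+2}\ell$ and $r > 2E^{k-1}$. Then $\faff(n,d,k,r) = \Omega(n^{d - bE^2})$, where $b = \lceil d/2^\ell \rceil$.
\end{cor}

\begin{proof}
    Apply Proposition~\ref{prop:fibres} with $b$ blocks. Each $p_{j,h}$ takes at most $dn^j$ values on $[n]^d$, so $\Phi$ takes $O(n^{bE(E+1)/2}) = O(n^{bE^2})$ values. Take a largest fibre.
\end{proof}

\section{Avoiding affine and linear degeneracies}
\label{sec:affine}

In this section we use a single block. For an integer $E \ge 2^{k+2}$, write $p_j(x) = x_1^j + \dots + x_d^j$ and $\Phi = (p_1, \dots, p_E)$. Say that a $k$-flat $L$ is \emph{spanned} if it is the affine span of $k+1$ points of $\{0, \dots, n\}^d$. For such a flat, let $\det L$ be the covolume of the rank $k$ lattice of integer vectors parallel to $L$. Its square is a positive integer, so $\det L \ge 1$.

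By adding points of the cube one at a time, we see that any subset of $[n]^d$ on a $k$-flat lies on a spanned $k$-flat. Likewise, any subset of $[n]^d$ in a $k$-dimensional linear subspace lies on a spanned $k$-flat through the origin.

\subsection{Counting images of flats}

The following lemma replaces the count of degenerate tuples used in \cite{GGK}. Note that the exponent in the bound on $|\mathcal{T}|$ does not involve $d$.

\begin{lemma}
\label{lem:images}
    Let $C = 3^k d^{k/2}$. Every spanned $k$-flat $L$ contains at most $Cn^k/\det L$ points of $[n]^d$. Moreover, there is a family $\mathcal{T}$ of subsets of $\Z^E$, with $|\mathcal{T}| = O(n^{E^{k+2}})$, such that for every spanned $k$-flat $L$ some $T \in \mathcal{T}$ satisfies
    \begin{equation*}
        \Phi(L \cap [n]^d) \subseteq T \qquad \text{and} \qquad |T| \le Cn^k/\det L.
    \end{equation*}
\end{lemma}

\begin{proof}
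    Choose $a_0, \dots, a_k \in L \cap \{0, \dots, n\}^d$ spanning a simplex of maximum $k$-dimensional volume, and put $\psi(t) = a_0 + \sum_{i=1}^k t_i(a_i - a_0)$ for $t \in \R^k$. If $\psi(t) \in [n]^d$, then replacing $a_i$ by $\psi(t)$ multiplies the volume by $|t_i|$, so $|t_i| \le 1$ for all $i \in [k]$.

    The set $\Gamma = \psi^{-1}(\Z^d)$ is a lattice containing $\Z^k$. The index $I = [\Gamma : \Z^k]$ is the volume of the parallelepiped on the vectors $a_i - a_0$, divided by $\det L$. Hence $I \le (n\sqrt{d})^k/\det L$. Each coset of $\Z^k$ has at most $3^k$ points in $[-1,1]^k$, so
    \begin{equation*}
        L \cap [n]^d \subseteq \psi(\Gamma \cap [-1,1]^k) \qquad \text{and} \qquad |\Gamma \cap [-1,1]^k| \le 3^kI \le Cn^k/\det L.
    \end{equation*}
    This proves the first statement. Put $T = (\Phi \circ \psi)(\Gamma \cap [-1,1]^k)$, and let $\mathcal{T}$ be the family of all sets obtained in this way.

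    The set $T$ is determined by the lattice $\Gamma$ and the polynomial map $\Phi \circ \psi$. The dual of $\Gamma$ is a sublattice of $\Z^k$ of index $I = O(n^k)$. Its Hermite normal form has entries between $0$ and $I$, so there are $O(n^{k^3})$ choices for $\Gamma$. The polynomial $p_j \circ \psi$ has $\binom{j+k}{k}$ coefficients, each an integer of size $O(n^j)$. Thus $|\mathcal{T}| = O(n^D)$, where
    \begin{equation*}
        D = k^3 + \sum_{j=1}^{E} j\binom{j+k}{k} \le k^3 + E\prod_{i=1}^{k+1} \frac{E+i}{i} \le \frac14 E^{k+2} + \frac34 E^{k+2}.
    \end{equation*}
    In the last step we used $E \ge 8k$, which gives $(E+1)(E+2)/2 \le 3E^2/4$ and $(E+i)/i \le E$ for $i \ge 3$.
\end{proof}

\subsection{Choosing the values}

The next proposition covers both the affine and the linear problem.

\begin{prop}
\label{prop:selection}
    Let $r > \mu \ge 1$ be integers, let $1 \le X \le n^k$, and let $P \subseteq [n]^d$. Put $\eps = 2\mu E^{k+2}/r$. Then there is a set $S \subseteq P$ of size $\Omega(|P|Xn^{-k-\eps})$ with fewer than $r$ points on every spanned $k$-flat $L$ such that $\det L \ge X$ and $\Phi$ is at most $\mu$-to-one on $L$.
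\end{prop}

\begin{proof}
    Let $m = \lceil r/\mu \rceil \ge 2$. Then $r \le m\mu \le 2(m-1)\mu$, so $\eps(m-1) \ge E^{k+2}$. Take $C$ and $\mathcal{T}$ from Lemma~\ref{lem:images}. Let $\mathcal{H}$ be the $m$-uniform hypergraph on $Y = \Phi(P)$ whose edges are the $m$-subsets of $Y$ contained in some $T \in \mathcal{T}$ with $|T| \le Cn^k/X$. Put $\rho = cXn^{-k-\eps}$ with $0 < c < 1$. For every $y \in Y$,
    \begin{equation*}
        \sum_{e \in \mathcal{H} :\, y \in e} \rho^{m-1} \le |\mathcal{T}| \Big(\frac{Cn^k\rho}{X}\Big)^{m-1} = |\mathcal{T}|\,(Cc)^{m-1} n^{-\eps(m-1)} \le \frac12,
    \end{equation*}
    provided that $c$ is a small enough constant. Lemma~\ref{lem:deletion} gives a set $B \subseteq Y$ containing no edge, such that $S = P \cap \Phi^{-1}(B)$ has size at least $\rho|P|/2$.

    Suppose that a flat $L$ as in the statement contains $r$ points of $S$. Then $\Phi$ takes at least $m$ distinct values on these points. These values lie in $B$, and also in a single $T \in \mathcal{T}$ with $|T| \le Cn^k/\det L \le Cn^k/X$. So $B$ contains an edge, a contradiction.
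\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
    Suppose first that $r > 2E^{k-1}$, where $E = 2^{k+2}\lceil \log_2 d \rceil$. Corollary~\ref{cor:fibre} with $\ell = \lceil \log_2 d \rceil$ gives the loss $E^2$. By Proposition~\ref{prop:fibres} with a single block, $\Phi$ is at most $2E^{k-1}$-to-one on every spanned $k$-flat. So Proposition~\ref{prop:selection} with $\mu = 2E^{k-1}$, $X = 1$ and $P = [n]^d$ gives the loss $4E^{2k+1}/r$.

    Now suppose that $r \le 2E^{k-1}$. Let $\ell \ge 0$ be the largest integer with $2(2^{k+2}\ell)^{k-1} < r$. Then $2^\ell < d$, and by maximality
    \begin{equation*}
        (\ell+1)/2 \ge 2^{-k-3}(r/2)^{1/(k-1)} \ge c_kr^{1/(k-1)}.
    \end{equation*}
    If $\ell = 0$, then the claimed loss exceeds $d$ and there is nothing to prove. Otherwise we apply Corollary~\ref{cor:fibre}. Using $\lceil d/2^\ell \rceil \le 2d/2^\ell$ and $\ell^2 \le 5 \cdot 2^{\ell/2}$, we obtain a loss of at most
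    \begin{equation*}
        2^{2k+5}\,d\,\ell^2\,2^{-\ell} \le 2^{2k+8}\,d\,2^{-(\ell+1)/2} \le C_k\,d\,2^{-c_kr^{1/(k-1)}}. \qedhere
    \end{equation*}
\end{proof}

Corollary~\ref{cor:threshold} follows from Theorem~\ref{thm:lines} for $k = 1$, and from Theorem~\ref{thm:affine} with $r_0 = 4E^{2k+1}/\eps$ for $k \ge 2$.

For linear subspaces we first discard the points that lie in subspaces of small determinant. We use a theorem of Schmidt~\cite{Sch}: for $1 \le k < d$, the number of rational $k$-dimensional linear subspaces $L \subseteq \R^d$ for which $L \cap \Z^d$ has covolume at most $Z$ is $O(Z^d)$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
    Let $X = c_0n^{(d-k)/(d-1)}$ for a small constant $c_0 > 0$. For large $n$ we have $1 \le X \le n^k$. Let $P$ be the set of points of $[n]^d$ that lie on no spanned $k$-flat $L$ through the origin with $\det L < X$. By Schmidt's theorem and the first part of Lemma~\ref{lem:images}, summing over dyadic ranges of $\det L$ gives
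    \begin{equation*}
        |[n]^d \setminus P| = O\Big(\sum_{i \ge 0 :\, 2^i < X} 2^{id} \cdot \frac{n^k}{2^i}\Big) = O(n^kX^{d-1}) = O(c_0^{d-1}n^d).
    \end{equation*}
    So we can choose $c_0$ such that $|P| \ge n^d/2$.

    Apply Proposition~\ref{prop:selection} with this $P$ and $X$, with $E = 2^{k+2}\lceil \log_2 d \rceil$ and $\mu = 2E^{k-1}$. A spanned $k$-flat through the origin that meets $P$ has determinant at least $X$, and Proposition~\ref{prop:fibres} applies to it. So the resulting set $S$ has fewer than $r$ points in every $k$-dimensional linear subspace, and
    \begin{equation*}
        |S| = \Omega(Xn^{d-k-\eps}) = \Omega\big(n^{d(d-k)/(d-1)-\eps}\big).
    \end{equation*}

    When $k = 2$, we may instead take $E = 16$ and $\mu = 2$. Indeed, on a plane through the origin that meets $[n]^d$, the linear form $p_1$ is nonzero. Its level sets in the plane are therefore lines, on each of which $p_2$ is at most two-to-one. This gives $\eps = 2 \cdot 2 \cdot 16^4/r = 2^{18}/r$.
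\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

\subsection{Removing the loss}

The natural strengthening of Corollary~\ref{cor:threshold} is the following.

\begin{question}
    Is there, for each $k$, an integer $r$ such that $\faff(n,d,k,r) = \Theta(n^{d-k})$ for all $d > k$?
\end{question}

Our results fall short of this in two ways. First, the loss is always positive. It arises from the flats with the most lattice points, on which a random choice of values produces clusters. Congruences modulo a prime close to $n$ deal well with those flats, but in high dimension they fail on flats of large determinant, and we do not know how to combine the two constructions.

Second, for $k \ge 2$ we need $r$ to grow with $d$. We do not know whether some fixed $r$ gives $\faff(n,d,2,r) = \Omega(n^{(1-\delta_d)d})$ with $\delta_d \to 0$ as $d \to \infty$.

\subsection{The dependence on $k$}
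\label{sec:largek}

Theorem~\ref{thm:affine} gives a small loss with $r = d^{o(1)}$ whenever $k = o(\sqrt{\log d})$. No such result holds for much larger $k$. The next proposition is the grid version of a bound of Sudakov and Tomon~\cite[Theorem~1.2]{ST}, and we include the standard proof for completeness.

\begin{prop}
\label{prop:upper}
    If $0 \le j < k < d$ and $r \le 2^j(k-j+1)$, then $\faff(n,d,k,r) = O(n^{d-d/2^j})$.
\end{prop}

\begin{proof}
    Let $N = 2(2n)^d$ and $K = 3^j(k+1)$, and suppose that $A_0 \subseteq [n]^d$ has at least $KN^{1-2^{-j}}$ points. We construct vectors $u_1, \dots, u_j$ and sets $A_1, \dots, A_j$ with $|A_i| \ge N(|A_0|/N)^{2^i} \ge K$. Let $Z_i$ be the set of combinations of $u_1, \dots, u_i$ with coefficients in $\{0, \pm 1\}$, so that $|Z_i| \le 3^i$. At least half of the ordered pairs in $A_i$ have difference outside $Z_i$. Hence there is $u_{i+1} \notin Z_i$ for which $A_{i+1} = \{x \in A_i : x + u_{i+1} \in A_i\}$ has size at least $|A_i|^2/N$, as required.

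    Now greedily choose $k-j+1$ points of $A_j$ whose pairwise differences lie outside $Z_j$. Adding the subset sums of $u_1, \dots, u_j$ to them gives $2^j(k-j+1)$ distinct points of $A_0$ on a $k$-flat.
\end{proof}

Taking $j = k-1$ shows that the loss is at least $d/2^{k-1} - k$ when $r \le 2^k$. If $2\log_2 d \le k \le d/2$, then choosing $j$ with $d/(4k) < 2^j \le d/(2k)$ shows that the loss is at least $k$ for all $r \le d/8$. So the smallest $r$ that allows a small loss changes from $d^{o(1)}$ to $\Omega(d)$ somewhere between $k \approx \sqrt{\log d}$ and $k \approx \log d$. It would be interesting to locate this transition.

\subsection{No-three-in-line in $[n]^d$}

Theorem~\ref{thm:lines} does not cover $r = 3$ or $r = 4$, since a line can meet two concentric spheres in four points. For $r = 3$ and $d \ge 5$ we cannot improve on $\Omega(n^{d-2+2/(d+1)})$.

For $d = 4$, the exponent $12/5$ can be raised to $8/3$ by pulling back the paraboloid of P\'or and Wood~\cite{PW}. Take a prime $p \equiv 3 \pmod 4$ with $p^3 > (2n)^4$ and $p = O(n^{4/3})$. By the union bound, a random homomorphism $\pi \colon \Z^4 \to \F_p^3$ is injective on $[n]^4$ with positive probability. Such a map sends collinear triples of $[n]^4$ to collinear triples. The $p$ paraboloids $z = x^2 + y^2 + c$ partition $\F_p^3$ and contain no collinear triple. The preimage of one of them therefore has at least $n^4/p = \Omega(n^{8/3})$ points in $[n]^4$, no three of which are collinear.

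\begin{thebibliography}{99}

\bibitem{Ale} Y.~Alemu, \emph{On zeros of forms over local fields}, Acta Arith. \textbf{45} (1985), 163--171.

\bibitem{AK} G.~I. Arkhipov and A.~A. Karatsuba, \emph{Local representation of zero by a form}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 948--961.

\bibitem{BCV} M.~Balko, J.~Cibulka, and P.~Valtr, \emph{Covering lattice points by subspaces and counting point-hyperplane incidences}, Discrete Comput. Geom. \textbf{61} (2019), 325--354.

\bibitem{BL} I.~B\'ar\'any and D.~G. Larman, \emph{The convex hull of the integer points in a large ball}, Math. Ann. \textbf{312} (1998), 167--181.

\bibitem{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BT} R.~Beigel and J.~Tarui, \emph{On ACC}, Comput. Complexity \textbf{4} (1994), 350--366.

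\bibitem{BK} P.~Brass and C.~Knauer, \emph{On counting point-hyperplane incidences}, Comput. Geom. \textbf{25} (2003), 13--20.

\bibitem{BMP} P.~Brass, W.~Moser, and J.~Pach, \emph{Research problems in discrete geometry}, Springer, New York, 2005.

\bibitem{Bro} W.~D. Brownawell, \emph{On $p$-adic zeros of forms}, J. Number Theory \textbf{18} (1984), 342--349.

\bibitem{Dud} H.~E. Dudeney, \emph{Amusements in mathematics}, Nelson, London, 1917.

\bibitem{DL} Z.~Dvir and S.~Lovett, \emph{Subspace evasive sets}, Proceedings of STOC 2012; arXiv:1110.5696.

\bibitem{FT} J.~F\"uhrer and V.~Taranchuk, \emph{Large line-free sets and their applications}, arXiv:2403.18611.

\bibitem{GGGKKP} A.~Ghosal, R.~Goenka, A.~Grebennikov, P.~Keevash, M.~Kwan, and H.~T. Pham, \emph{No-$(k+1)$-in-line problem for $k \ge 3$}, arXiv:2607.05255.

\bibitem{GGK} A.~Ghosal, R.~Goenka, and P.~Keevash, \emph{On subsets of lattice cubes avoiding affine and spherical degeneracies}, arXiv:2509.06935.

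\bibitem{GK} A.~Grebennikov and M.~Kwan, \emph{No-$(k+1)$-in-line problem for large constant $k$}, arXiv:2510.17743.

\bibitem{Lef} H.~Lefmann, \emph{Extensions of the no-three-in-line problem}, preprint, 2012.

\bibitem{LM} D.~J. Lewis and H.~L. Montgomery, \emph{On zeros of $p$-adic forms}, Michigan Math. J. \textbf{30} (1983), 83--87.

\bibitem{LNZ} J.~Lim, J.~Nie, and J.~Zeng, \emph{Evasive sets, twisted varieties, and container-clique trees}, arXiv:2507.07594.

\bibitem{PW} A.~P\'or and D.~R. Wood, \emph{No-three-in-line-in-3D}, Algorithmica \textbf{47} (2007), 481--488.

\bibitem{Ran} R.~A. Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/61), 332--344.

\bibitem{Sch} W.~M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

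\bibitem{Spe} J.~Spencer, \emph{Tur\'an's theorem for $k$-graphs}, Discrete Math. \textbf{2} (1972), 183--186.

\bibitem{ST} B.~Sudakov and I.~Tomon, \emph{Evasive sets, covering by subspaces, and point-hyperplane incidences}, arXiv:2207.13077.

\end{thebibliography}

\end{document}
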